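\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
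\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imm}{im}

\title[The cohomologies of completely-solvable solvmanifolds]
{The cohomologies of completely-solvable solvmanifolds for algebraic and for generic complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bott-Chern cohomology; solvmanifold; nilshadow; linear forms in logarithms}
\subjclass[2020]{57T15; 32M10; 22E25; 11J86}

\begin{document}

\begin{abstract}
We prove that, on a completely-solvable solvmanifold, left-invariant forms compute the Bott-Chern cohomology for every algebraic left-invariant complex structure with vanishing first Bott-Chern class. Hence they compute it on an open and dense set of the structures with vanishing first Bott-Chern class. Density holds among all left-invariant complex structures if the group splits diagonally over its nilradical or if the nilradical has codimension one. It holds for every completely-solvable group if Schanuel's conjecture is true.
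\end{abstract}

\maketitle

\section*{Introduction}

Let $X=\Gamma\backslash G$ be a \emph{solvmanifold}, that is, the quotient of a connected simply-connected solvable Lie group by a lattice, and let $\g$ be the Lie algebra of $G$. The de Rham cohomology of $X$ is the cohomology of $\g$ when $G$ is nilpotent, by K. Nomizu \cite{nomizu}. By A. Hattori \cite{hattori}, the same is true when $G$ is \emph{completely-solvable}, meaning that every $\ad x$ has real eigenvalues. Given $J$ in the space $\cC(\g)$ of left-invariant complex structures, one can ask the same question for the Bott-Chern cohomology $H_{BC}=(\ker\del\cap\ker\delbar)/\imm\del\delbar$: is the map
$$ \iota\colon H^{\bullet,\bullet}_{BC}(\g_\C)\longrightarrow H^{\bullet,\bullet}_{BC}(X) $$
induced by the inclusion of left-invariant forms an isomorphism?

D. Angella \cite[Theorems 3.8, 3.9]{angella} proved that it is for five classes of complex structures on nilmanifolds, among them the rational ones, and that the property is open in $\cC(\g)$ on any solvmanifold. The corresponding results on rational structures and on openness for the Dolbeault cohomology of nilmanifolds are due to S. Console and A. Fino \cite{console-fino}. Recently K. Hasegawa, L. Sillari and A. Tomassini \cite{hst} settled the question for all nilmanifolds. They point out that their theorem fails for completely-solvable groups, by an example of H. Kasuya \cite[\S5.1]{kasuya}. For solvmanifolds, finite-dimensional complexes computing the Dolbeault or the Bott-Chern cohomology are constructed in \cite{kasuya,cfk,angella-kasuya}. There $X$ is assumed to be holomorphically parallelizable, or to fibre holomorphically in nilmanifolds over a complex torus.

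In this paper, we extend the statement on rational structures from nilpotent to completely-solvable groups, and we strengthen ``open'' to ``open and dense''. No holomorphic fibration is assumed. Let $N$ be the nilradical of $G$ and $\n$ its Lie algebra. The lattice gives a rational structure on the vector space $\g$, which is the usual one if $G$ is nilpotent, see \S\ref{subsec:nilshadow}. We call $J$ \emph{algebraic} if its matrix in a rational basis has algebraic entries, and \emph{algebraic modulo $\n$} if this holds for the composition $\g\stackrel{J}{\to}\g\to\g/\n$. We denote by $\cC_0(\g)$ the set of $J\in\cC(\g)$ such that $c_1^{BC}(X,J)=0$. It is open and closed in $\cC(\g)$, and it contains every $J$ with trivial canonical bundle.

\smallskip
\noindent{\bfseries Theorem} (see Theorem \ref{thm:algebraic} and Theorem \ref{thm:dense}){\bfseries .}
{\itshape Let $X=\Gamma\backslash G$ be a completely-solvable solvmanifold. Let $\cU\subseteq\cC(\g)$ be the open set of the complex structures for which left-invariant forms compute the Dolbeault, Bott-Chern and Aeppli cohomologies in every bidegree. Then:
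\begin{enumerate}
\item $\cU$ contains every $J\in\cC_0(\g)$ which is algebraic modulo $\n$, in particular every rational $J\in\cC_0(\g)$;
\item $\cU\cap\cC_0(\g)$ is dense in $\cC_0(\g)$.
\end{enumerate}
Moreover, $\cU$ is dense in the whole of $\cC(\g)$ in each of the following cases:
\begin{itemize}
\item $G=\R^k\ltimes N$, and $\R^k$ acts diagonalizably on $\n$;
\item $N$ has codimension one;
\item $\pi$ is transcendental over the field generated by the logarithms of the eigenvalues of $\Ad\Gamma$.
\end{itemize}}
\smallskip

If $G$ is nilpotent, then every $J$ satisfies the hypotheses of (1), so the Theorem contains those of \cite{angella} and \cite{hst}. The result of \cite{hst} is not used in the proof. The arithmetic hypothesis in (1) cannot be dropped, see \S\ref{subsec:nakamura}. Schanuel's conjecture implies that the last condition always holds. Without that conjecture, we do not prove density outside $\cC_0(\g)$ for an arbitrary group.

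The main step is Theorem \ref{thm:location}, which holds for every $J$. It says that, if $J\notin\cU$, then $\alpha\circ J$ satisfies an integrality condition, for some half-integral combination $\alpha$ of the roots of $\g$. In the situation of (1), this condition makes $\pi$ a linear combination of logarithms of positive algebraic numbers with algebraic coefficients, against the theorem of A. Baker. To obtain the condition, we suspend a group of holomorphic automorphisms of $X$ coming from the semisimple splitting of L. Auslander \cite{auslander}, and we compare their eigenvalues in cohomology with the asymptotics of matrix coefficients. The half-integers have the same origin as in the resonances of the prequantum cat map computed by F. Faure \cite{faure}.

\section{Completely-solvable solvmanifolds}

Throughout, $X=\Gamma\backslash G$ is a completely-solvable solvmanifold of real dimension $2n$. We refer to \cite[Chapters II, III]{raghunathan} for lattices. In particular, $\Gamma_N:=\Gamma\cap N$ is a lattice in $N$, it defines a rational structure $\n_\Q$ and a group $N_\Q:=\exp\n_\Q$, and $\Gamma/\Gamma_N$ is a lattice in the vector group $G/N$.

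\subsection{Classical results}
We will use the following two theorems.

\begin{thm}[{\cite[Lemma 3.6, Theorems 3.7, 3.9]{angella}, with \cite{hattori}}]\label{thm:angella}
For every $J\in\cC(\g)$, the map $\iota$ is injective. If left-invariant forms compute the Dolbeault cohomology of $(X,J)$, then they compute its Bott-Chern and Aeppli cohomologies. The set $\cU$ of these $J$ is open.
\end{thm}

\begin{thm}[{\cite[Theorem 2.1]{baker}}]\label{thm:baker}
Logarithms of non-zero algebraic numbers which are linearly independent over $\Q$ are linearly independent over $\overline\Q$.
\end{thm}

One has $J\in\cU$ if and only if all $\delbar$-harmonic forms of a left-invariant Hermitian metric are left-invariant. Hence, in proving that $J\in\cU$, we may replace $\Gamma$ by a subgroup of finite index. Right translations show that $\cU$ is stable under conjugation by $\Ad G$.

\subsection{The roots and the nilshadow}\label{subsec:nilshadow}
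The \emph{roots} of $\g$ are the diagonal entries of $\ad$ in a triangularizing basis. They are real linear forms with common kernel $\n$. Let $\cW\subset\g^*$ be the group they generate. For $\alpha\in\cW$ and $\gamma\in\Gamma$, the number $e^{\alpha(\log\gamma)}$ is a positive algebraic unit. Let $\cL\subset\R$ be the finite-dimensional $\Q$-vector space spanned by the numbers $\alpha(\log\gamma)$.

Fix $\gamma_0\in\Gamma$ such that no non-zero root vanishes on $\log\gamma_0$. The generalized kernel $\g_0$ of $\ad\log\gamma_0$ is a Cartan subalgebra. Set $G_0:=\exp\g_0$, so that $G=NG_0$, and let $\g=\bigoplus_\beta\g_\beta$ be the root decomposition. For $x\in\g$, let $\tau(x)$ be the derivation acting on $\g_\beta$ as $\beta(x)$. Put
$$ \ft:=\tau(\g)\simeq\g/\n\,,\qquad T:=\exp\ft\subset\mathrm{Aut}(G)\,, $$
and denote by $\tau$ also the homomorphism $G\to T$. The group $T$ fixes $G_0$ pointwise and preserves every ideal of $\g$. The next lemma belongs to the theory of the semisimple splitting \cite{auslander}; we include a proof.

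\begin{lemma}\label{lemma:splitting}
After replacing $\Gamma$ by a subgroup of finite index containing $\Gamma_N$, the lattice $T_\Gamma:=\tau(\Gamma)$ of $T$ preserves $\Gamma$.
\end{lemma}

\begin{proof}
We first show that $\Gamma\subset N_\Q G_0$. Let $N^l$ be the lower central series of $N$, and suppose that $\delta\in\Gamma N_\Q$ lies in $N^lG_0$. Modulo $N^{l+1}$, write $\delta=ag$, where $g\in G_0$ and $a$ lies in the largest subspace of $N^l/N^{l+1}$ on which $\Ad\gamma_0-1$ is invertible. This subspace is rational. Modulo $N^{l+1}$ one has $[\gamma_0,\delta]=\left((\Ad\gamma_0-1)a\right)[\gamma_0,g]$. Since $G_0$ is nilpotent, the $m$-fold commutator equals $(\Ad\gamma_0-1)^ma$ for large $m$. This commutator lies in $N_\Q$, so $a$ is rational. Thus an element of $N_\Q$ moves $\delta$ into $N^{l+1}G_0$, and we conclude by induction.

Let $s\in\tau(\Gamma)$. Then $s$ is the semisimple part of $\Ad\delta$ for some $\delta\in G_0\cap\Gamma N_\Q$. So $s$ preserves $\n_\Q$, and its eigenvalues are algebraic units. Write finitely many generators of $\Gamma$ as $a_k\delta_k$, with $a_k\in N_\Q$ and $\delta_k\in G_0$. Every finite subset of $\n_\Q$ lies in a finitely generated subgroup stable under $s^{\pm1}$. Hence there is an $s$-stable lattice $\Delta\subset N$ containing $\Gamma_N$ and all the $a_k$. Choose a characteristic subgroup $\Delta'\subset\Delta$ of finite index contained in $\Gamma_N$. Some power $s^m$ acts trivially on $\Delta/\Delta'$, and then $s^{\pm m}(a_k\delta_k)\in\Delta'a_k\delta_k\subset\Gamma$. So the stabilizer of $\Gamma$ has finite index in $\tau(\Gamma)$. Replace $\Gamma$ by the inverse image of this stabilizer.
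\end{proof}

From now on $\Gamma$ is as in Lemma \ref{lemma:splitting}. Set
$$ \tilde G:=G\rtimes T\,,\qquad \tilde\Gamma:=\Gamma\rtimes T_\Gamma\,,\qquad \tilde X:=\tilde\Gamma\backslash\tilde G\,. $$
The manifold $\tilde X$ is compact. We extend each $\alpha\in\frac12\cW$ to $\tilde\g$ by $\alpha(x+\tau(y)):=\alpha(x)+\alpha(y)$, so that the roots of $\g$ become those of $\tilde\g$. Their common kernel is the \emph{nilshadow} $\fu:=\{x-\tau(x):x\in\g\}$, a nilpotent ideal. If $U:=\exp\fu$ and $\Gamma_U:=\tilde\Gamma\cap U$, then
$$ \tilde G=U\rtimes T\,,\qquad \tilde\Gamma=\Gamma_U\rtimes T_\Gamma\,. $$
The lattice $\Gamma_U$ defines a rational structure on $\fu$, preserved by $T_\Gamma$. We transport it by $x\mapsto x-\tau(x)$ to a rational structure $\g_\Q$ on the vector space $\g$. It induces the given rational structures on $\n$ and on $\g/\n$. In particular $\alpha(\g_\Q)\subseteq\cL$ for $\alpha\in\frac12\cW$. Our results hold for any choice of $\gamma_0$.

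The group $\tilde G$ lies in the algebraic group $U\rtimes\mathbf T$, where $\mathbf T$ is the Zariski closure of $T$. So every $z\in\tilde\g_\C$ has a Jordan decomposition $z=z_s+z_n$, with $z_n\in\fu_\C$ and $z_s\in\Ad(U_\C)\ft_\C$. If $z$ is real, then $z_s\in\Ad(U)\ft$. A subalgebra $\mathfrak h\subseteq\tilde\g_\C$ which contains a conjugate of $\ft_\C$ contains the Jordan components of its elements. Indeed, if $\ft_\C\subseteq\mathfrak h$, then $(\mathfrak h\cap\fu_\C)\rtimes\mathrm{Lie}(\mathbf T)_\C$ is algebraic, so that $z_n\in\mathfrak h$ for $z\in\mathfrak h$.

\subsection{A series of rational ideals}\label{subsec:series}
Refine the lower central series of $\n$ to a series of $\Gamma$-stable rational subspaces whose quotients are irreducible over $\Q$. These subspaces are ideals of $\g$, because $\ad\log\gamma$ is a polynomial in $\Ad\gamma$. Continue with a full rational flag of $\g/\n$. We get ideals
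$$ 0=\fb_0\subset\fb_1\subset\dots\subset\fb_r=\g\,, $$
one of which is $\n$. Each quotient $\fa_j:=\fb_j/\fb_{j-1}$ is Abelian, is centralized by $N$, and contains a lattice $\Lambda_j$ induced by $\Gamma$.

By irreducibility, $\Gamma$ acts on $\Lambda_j^*\otimes\Q$ as a group of totally positive units acts on the number field it generates. The embeddings of this field give a basis $e_1,\dots,e_d$ of $\fa_j$, made of vectors with algebraic coordinates, with the following properties.
\begin{itemize}
\item The $e_k$ are eigenvectors of $\g$, with distinct weights whose sum is zero. In particular $\fu$ acts trivially on $\fa_j$.
\item Either $d=1$ and the weight is zero, or no weight is zero.
\item The $G$-invariant polynomial $P_j(m):=m(e_1)\cdots m(e_d)$ on $\fa_j^*$ is a norm form, and it takes non-zero integer values on $\Lambda_j^*\setminus\{0\}$.
\end{itemize}
Define
$$ \cO_j:=\left\{2\pi\lambda\circ\Ad g\;:\;\lambda\in\Lambda_j^*\setminus\{0\},\ g\in G\right\}\;\subset\;\fa_j^*\;\subseteq\;\fb_j^*\,. $$
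This set is closed, since $\Gamma$ is co-compact and preserves $\Lambda_j$. Moreover,
\begin{equation}\label{eq:norm}
P_j(\cO_j)\subseteq(2\pi)^d\,(\Z\setminus\{0\})\,.
\end{equation}

\section{Left-invariant complex structures and the nilshadow}

Fix $J\in\cC(\g)$, and let $\fv:=\{x+iJx:x\in\g\}$ be the subalgebra of $(0,1)$-vectors. For real forms $\alpha,f\in\g^*$, note that
\begin{equation}\label{eq:type}
(\alpha-if)|_\fv=0\quad\Longleftrightarrow\quad f=\alpha\circ J\,.
\end{equation}

\subsection{The extension to $\tilde G$}

\begin{lemma}\label{lemma:graded}
There is $a\in N_\C$ such that $\fv':=\Ad(a)^{-1}\fv$ is $T$-stable. Moreover $\tilde\fv:=\fv\oplus\Ad(a)\ft_\C$ is a subalgebra of $\tilde\g_\C$, and $\fr:=\tilde\fv\cap\tilde\g$ satisfies
$$ \tilde\g=\g\oplus\fr\,,\qquad\tilde\fv=\fv\oplus\fr_\C\,,\qquad[\tilde\fv,\tilde\fv]\subseteq\fv\,. $$
\end{lemma}

\begin{proof}
No non-zero real form vanishes on $\fv$. So there is $w\in\fv$ on which distinct roots, including $0$, take distinct values. It is a regular element, and the Cartan subalgebras of $\g_\C$ are conjugate under $N_\C$. Choose $a$ with $w':=\Ad(a)^{-1}w\in(\g_0)_\C$. The generalized eigenspaces of $\ad w'$ are the root spaces, and $\ad w'$ preserves $\fv'$. Hence $\fv'$ is $T$-stable, and $\tilde\fv$ is a subalgebra.

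Since $\tilde\fv$ and its conjugate span $\tilde\g_\C$, one has $\dim\fr=\dim\ft$. The remaining assertions follow from $\tilde\fv\cap\g_\C=\fv$ and $[\tilde\g,\tilde\g]\subseteq\g$.
\end{proof}

We will also use the real subalgebras
\begin{equation}\label{eq:rj}
\fr_j:=\tilde\g\cap\left(\tilde\fv+(\fb_{j-1})_\C\right)=\fr\oplus(\fb_{j-1}+J\fb_{j-1})\,.
\end{equation}
By \S\ref{subsec:nilshadow}, each of $\tilde\fv$, $\fr$ and $\fr_j$ contains the Jordan components of its elements.

The commutative algebra in the next proof is of the kind attached to Abelian complex structures in \cite{barberis-dotti}.

\begin{lemma}\label{lemma:alternative}
Suppose that $\fb_j\subseteq\n$.
\begin{enumerate}
\item[(a)] Either $J\fb_j$ centralizes $\fa_j$, or some $e_k$ is the class of an element $x\in\fb_j$ with $Jx\in\n$.
\item[(b)] Let $x\in\fb_j$ be such that $y:=Jx$ centralizes $\fa_j$, and let $W:=x+iy$. Then $W_s\equiv iy_s$ and $W_n\equiv x+iy_n$ modulo $(\fb_{j-1})_\C$. In particular $y_s\in\fr_j$.
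\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\fa'\subseteq\fa_j$ be the image of $\{x\in\fb_j:Jx\in\n\}$. For $x\in\fb_j$, let $A_x$ be the action of $Jx$ on $\fa_j$. It is diagonal in the basis $e_k$, it is traceless, and it vanishes if $Jx\in\n$. For $x,x'\in\fb_j$, integrability gives
$$ J\left([Jx,x']-[Jx',x]\right)=[Jx,Jx']-[x,x']\in\n\,. $$
Thus $A_xx'\equiv A_{x'}x$ modulo $\fa'$. It follows that $x\cdot x':=A_xx'$ is a well-defined commutative product on $\fa_j/\fa'$. It is associative, because the operators $A_x$ commute.

Assume that some $A_x$ is non-zero. If the product vanishes, then the image of $A_x$ lies in $\fa'$, and it contains some $e_k$. If not, the algebra is not nilpotent, since its multiplications are diagonalizable. So it contains a non-zero idempotent, represented by some $x$. Then $A_x$ has eigenvalues in $\{0,1\}$ and positive trace on $\fa_j/\fa'$. Being traceless on $\fa_j$, it has a negative eigenvalue on some $e_k$, and this $e_k$ lies in $\fa'$.

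(b) Since $y_n\in\fu$ centralizes $\fa_j$, so does $y_s$. Hence, modulo $\fb_{j-1}$, the semisimple element $iy_s$ commutes with the nilpotent element $x+iy_n$. Now use that the Jordan decomposition is compatible with quotients, and that $W_s\in\tilde\fv$.
\end{proof}

\subsection{Complex structures with vanishing first Bott-Chern class}
The weights of $\fv$ on itself are restrictions of roots. Hence there is a sum of roots $\kappa\in\g^*$, uniquely determined by $J$, such that $\tr(\ad w|_\fv)=\kappa(w)$ for all $w\in\fv$. In the nilpotent case, the factorization of $G_\C$ in the next proof appears in \cite{hrstw}.

\begin{lemma}\label{lemma:cy}
The following are equivalent: {\rm(i)} $c_1^{BC}(X,J)=0$; {\rm(ii)} $J$ is conjugate under $\Ad G$ to a complex structure commuting with $T$; {\rm(iii)} $\kappa=0$. In particular $\cC_0(\g)$ is open and closed in $\cC(\g)$.
\end{lemma}

\begin{proof}
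Since $G$ is unimodular, a left-invariant $(n,0)$-form $\Psi$ satisfies $d\Psi=\kappa^{0,1}\wedge\Psi$. So (iii) implies (i). If (ii) holds, then $2\kappa=\tr\circ\ad=0$.

Assume (i), and put $\psi:=\kappa^{0,1}-\kappa^{1,0}$. For a left-invariant metric, the Chern curvature of the canonical bundle is $d\psi$. It vanishes, because $\iota$ is injective and $\del\delbar$ is zero on left-invariant functions. So $\psi$ integrates to a holomorphic character $e^\psi$ of the simply-connected complexification $G_\C$. Let $V,\overline V\subset G_\C$ be the connected subgroups corresponding to $\fv,\overline\fv$. Fix a generator $\epsilon$ of $\wedge^n\fv$, and consider the holomorphic function
$$ F(g):=\Ad(g)\epsilon\wedge\overline\epsilon\in\wedge^{2n}\g_\C\,,\qquad g\in G_\C\,. $$
We have $\psi=\kappa$ on $\fv$ and $\psi=-\kappa$ on $\overline\fv$. By unimodularity, $F=e^\psi F(1)$ on the open set $\overline VV$, hence everywhere. So $F$ has no zeros. From $F(\overline g^{-1}g)\ne0$ we see that $\Ad(g)\fv$ is transverse to its conjugate, for every $g\in G_\C$. All the double cosets $GgV$ are therefore open, and $G_\C=GV$. In particular $\fv'=\Ad(g)\fv$ for some $g\in G$, which is (ii).

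Finally, $\kappa$ takes finitely many values on $\cC(\g)$, each of them on a closed set.
\end{proof}

\section{Some results on cohomology computation}

\subsection{Matrix coefficients}
Let $\rho$ be the right regular representation of $\tilde G$ on $L^2(\tilde X)$. It is a discrete sum of irreducible representations. For a closed invariant subspace $\cH$, we write $\cH^\infty$ for the space of smooth functions in $\cH$.

We recall some facts from Kirillov's theory, see \cite[\S4.1]{corwin-greenleaf} and \cite[Chapter 6]{dixmier}. An irreducible unitary representation $\sigma$ of $U$ is induced from any polarization at any point of its coadjoint orbit. A Malcev basis through the polarization realizes it on $L^2(\R^l)$. The smooth vectors are then the Schwartz functions, and the enveloping algebra $\mathrm U(\fu_\C)$ maps onto the algebra of polynomial differential operators. The kernel $I$ of this map determines $\sigma$, and $\mathrm U(\fu_\C)/I$ has centre $\C$. If $\sigma$ occurs in $L^2(\Gamma_U\backslash U)$, then it is induced from a character $e^{2\pi i\xi}$ of a rational polarization, with $\xi$ rational \cite{howe}.

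\begin{lemma}\label{lemma:coefficients}
Let $\cH\subset L^2(\tilde X)$ be irreducible, let $D\in\ft$ and let $\varphi,\varphi'\in\cH^\infty$. There is $\vartheta\in\R$ such that, for every $A>0$,
$$ \left\langle\rho(\exp tD)\varphi,\varphi'\right\rangle=e^{i\vartheta t}\sum_{\alpha}c_\alpha\,e^{t\alpha(D)}+O(e^{-At})\qquad\text{as }t\to+\infty\,, $$
where $\alpha$ runs over a finite subset of $\frac12\cW$ and $c_\alpha\in\C$.
\end{lemma}

\begin{proof}
The restriction of $\rho$ to $U$ is a direct integral of $T$-translates of $L^2(\Gamma_U\backslash U)$. So the restriction of $\cH$ is carried by the $T$-orbit of a single $\sigma$ occurring in $L^2(\Gamma_U\backslash U)$. Let $I$ be as above. The group $T$ grades $\mathrm U(\fu_\C)$ by $\cW$. Let $\cB$ be the monoid of those $\beta\in\cW$ for which some element $Z_\beta$ of weight $\beta$ satisfies $Z_\beta\equiv1$ modulo $I$.

\smallskip
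\noindent{\bfseries Step 1.} {\itshape $\cB$ is a group.}
By the rationality of $\xi$ and of the polarization, $I$ is defined over $\Q(2\pi i)$. Since $\pi$ is transcendental, every automorphism of $\overline\Q$ extends to an automorphism of $\C$ fixing $2\pi i$. The latter acts on $\mathrm U(\fu_\C)$, preserving $I$ and commuting with $T_\Gamma$. So the set of characters $e^\beta|_{T_\Gamma}$, for $\beta\in\cB$, is stable under Galois conjugation. The product of the conjugates of such a character takes values in the positive rational units, so it is trivial. Hence $-\beta\in\cB$.

\smallskip
\noindent{\bfseries Step 2.} {\itshape The stabilizer of $\sigma$ in $T$ is the common kernel $T'$ of the $e^\beta$, for $\beta\in\cB$.}
The elements $Z_\beta$ show that the stabilizer lies in $T'$. Conversely, let $\sum_kZ_k\in I$, where the $Z_k$ are homogeneous and their weights are distinct modulo $\cB$. We claim that every $Z_k$ lies in $I$. Otherwise, since $\ad\fu$ is locally nilpotent, repeated brackets with weight vectors of $\fu$ lead to a sum of the same kind whose terms are central modulo $I$, and not all in $I$. These terms are scalars modulo $I$. A non-zero one has its weight in $\cB$, so exactly one is non-zero. This contradicts the fact that their sum lies in $I$.

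Now split any element of $I$ according to the classes of its weights modulo $\cB$. Multiplying by suitable $Z_\beta$, we see that each part is congruent modulo $I$ to a homogeneous element with weight in the same class. By the claim, each part lies in $I$. Hence $T'$ preserves $I$, and it fixes $\sigma$.

\smallskip
\noindent{\bfseries Step 3.} {\itshape A model for $\cH$.}
The Zariski closure $\mathbf T'$ of $T'$ preserves the coadjoint orbit of $\sigma$. The stabilizer in $U\rtimes\mathbf T'$ of a point of the orbit maps onto $\mathbf T'$, so it contains a conjugate of $\mathbf T'$. Thus $T'$ fixes a point of the orbit. Take the Vergne polarization at this point with respect to a $T$-stable flag of ideals, and complete it to a Malcev basis by weight vectors of the flag. Then $\sigma$ extends to $U\rtimes T'$ by
$$ \left(\sigma(\exp D')\phi\right)(x)=e^{-\frac12\sum_k\beta_k(D')}\,\phi\left(e^{-\beta_1(D')}x_1,\dots,e^{-\beta_l(D')}x_l\right)\,,\qquad D'\in\ft'\,, $$
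where $\beta_1,\dots,\beta_l$ are roots.

Write $T=T'\times T''$. By Mackey's theorem \cite{mackey}, $\cH$ is induced from $\sigma\otimes\eta$, for a unitary character $\eta$ of $T'$. That is, $\cH=L^2(T'';L^2(\R^l))$ with
$$ (\rho(u)\varphi)(s)=\sigma(sus^{-1})\varphi(s)\,,\qquad(\rho(s's'')\varphi)(s)=\eta(s')\,\sigma(s')\,\varphi(ss'')\,. $$
Here $Z_\beta$ acts as multiplication by $e^\beta(s)$. Since $\cB$ is a group which spans $(\ft'')^*$, every smooth vector satisfies
\begin{equation}\label{eq:decay}
\int_{T''}e^{A|\log s|}\,\|\sigma(Z)\varphi(s)\|^2\,ds<\infty\qquad\text{for all }A>0\text{ and }Z\in\mathrm U(\fu_\C)\,.
\end{equation}

\smallskip
\noindent{\bfseries Step 4.} {\itshape The expansion.}
If $D\notin\ft'$, then \eqref{eq:decay} and the Cauchy-Schwarz inequality show that the matrix coefficient is $O(e^{-At})$ for every $A$. Let $D\in\ft'$. Write $x=(x_+,x_0,x_-)$ according to the sign of $\beta_k(D)$, and put $\varepsilon_k:=e^{-t|\beta_k(D)|}$. For Schwartz functions $\phi,\phi'$, a change of variables gives
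$$ \langle\sigma(\exp tD)\phi,\phi'\rangle=e^{-\frac t2\sum_k|\beta_k(D)|}\int\phi(\varepsilon_+x_+,x_0,x_-)\,\overline{\phi'(x_+,x_0,\varepsilon_-x_-)}\,dx\,. $$
The integral is a smooth function of the parameters $\varepsilon_k\in[0,1]$, and its derivatives are bounded by products of Schwartz seminorms of $\phi$ and $\phi'$. Apply Taylor's formula at $\varepsilon_\pm=0$, with $\phi=\varphi(s)$ and $\phi'=\varphi'(s)$, and integrate over $T''$ using \eqref{eq:decay}.
\end{proof}

\subsection{The exceptional complex structures}

\begin{thm}\label{thm:location}
Let $X$ be a completely-solvable solvmanifold and let $J\in\cC(\g)\setminus\cU$. Then there are $\alpha\in\frac12\cW$ and $j\in\{1,\dots,r\}$ such that
\begin{equation}\label{eq:exceptional}
(\alpha\circ J)|_{\fb_j}\in\cO_j\,.
\end{equation}
\end{thm}

\begin{proof}
The Dolbeault complex of $X$ is the direct sum of the left-invariant forms and of the forms whose coefficients, in a left-invariant co-frame, have mean zero. Let $H^{p,q}_0$ be the cohomology of the second summand. Fix $p$ with $H_0^{p,\bullet}\ne0$, and let $q$ be minimal with $H_0^{p,q}\ne0$.

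For $\mu\in\tilde\g_\C^*$ vanishing on $\g$, consider the Chevalley-Eilenberg complex of $\tilde\fv$
$$ \cA^\bullet:=\wedge^\bullet\tilde\fv^*\otimes\wedge^p(\tilde\g_\C/\tilde\fv)^*\otimes\mathcal C^\infty(\tilde X)\otimes\C_\mu\,, $$
with differential $d_\mu$. For $W\in\tilde\fv$, let $c_W$ be the contraction with $W$. Cartan's formula reads
\begin{equation}\label{eq:cartan}
L_W:=d_\mu c_W+c_Wd_\mu=\rho(W)+\mu(W)+B(W)\,,
\end{equation}
where $B$ is the action on the first two factors. The weights of $B$ are restrictions of elements of $\cW$. In particular, $B(W)$ is nilpotent for $W\in\tilde\fv\cap\fu_\C$.

Let $\cH_j\subset L^2(\tilde X)$ be the space of the functions which are invariant under $\exp\fb_{j-1}$ and orthogonal to those invariant under $\exp\fb_j$. It is $\tilde G$-invariant.

\smallskip
\noindent{\bfseries Step 1.} {\itshape For some $\mu$, some $j$ and some irreducible $\cH\subseteq\cH_j$, there is a non-zero harmonic $\omega\in\cA^\bullet$ with coefficients in $\cH$.}

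By Lemma \ref{lemma:graded}, $\tilde G=G\rtimes R$, where $R:=\exp\fr\simeq T$ acts on $G$ by automorphisms preserving $J$. The map $(\Gamma g,r)\mapsto\Gamma gr$ identifies $X\times R$ with $\Gamma\backslash\tilde G$, and $T^{0,1}X\oplus TR_\C$ with the left-invariant distribution $\tilde\fv$. An element $s=g_sr_s$ of $T_\Gamma\simeq\tilde\Gamma/\Gamma$ acts by
$$ (\Gamma g,r)\longmapsto(\Gamma g_s\,r_sgr_s^{-1},\;r_sr)\,. $$
The first component is an affine biholomorphism of $X$, so it acts on $H_0^{p,\bullet}$. Choose a joint eigenvalue of $T_\Gamma$ on $H^{p,q}_0$, and extend it to a character $e^\mu$ of $\tilde G/G$.

Multiplication by $e^\mu$ identifies $\cA^\bullet$ with the complex of forms $\zeta$ on $X\times R$ which have holomorphic degree $p$ along $X$ and satisfy $s^*\zeta=e^\mu(s)\zeta$ for $s\in T_\Gamma$. The differential becomes $\delbar_X+d_R$. Take the summand whose coefficients have mean zero on each slice $X\times\{r\}$, that is, lie in $\bigoplus_j\cH_j$, and filter it by the degree along $R$. Using Hodge theory on $X$ with parameters and a partition of unity on the torus $T_\Gamma\backslash R$, we find that $E_1$ is the de Rham complex of this torus with coefficients in a flat bundle. Thus
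$$ E_2^{a,b}=H^a\left(T_\Gamma;\,H_0^{p,b}\otimes e^{-\mu}\right)\,. $$
These groups vanish for $b<q$, and $E_2^{0,q}\neq0$. So the summand is not acyclic.

The complex $\cA^\bullet$ is elliptic, because $\tilde\fv$ and its conjugate span $\tilde\g_\C$. Its Laplacian for a left-invariant metric commutes with the projections onto closed invariant subspaces of $L^2(\tilde X)$. Projecting a harmonic representative proves the step.

\smallskip
\noindent{\bfseries Step 2.} {\itshape The theorem holds if $\n\subseteq\fb_{j-1}$.}

In this case $\cH$ is spanned by a character $e^{i\lambda}$ of $\tilde G/N$, with $\lambda|_{\fb_j}\in\cO_j$. By \eqref{eq:cartan}, no $L_W$ is invertible on the cochains with coefficients in $\cH$. For $W\in\fv$, the eigenvalues of $L_W$ are $i\lambda(W)-\alpha(W)$, with $\alpha$ in a finite subset of $\cW$. So $\alpha-i\lambda$ vanishes on $\fv$ for one such $\alpha$, and $\lambda|_\g=\alpha\circ J$ by \eqref{eq:type}.

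From now on we suppose that $\fb_j\subseteq\n$.

\smallskip
\noindent{\bfseries Step 3.} {\itshape There is $\alpha\in\frac12\cW$ such that $\re\mu=\alpha$ on $\fr_j$.}

Let $D\in\fr_j$, and choose $W\in\tilde\fv$ congruent to $D$ modulo $(\fb_{j-1})_\C$. On cochains with coefficients in $\cH^\infty$, the operator $L_W$ generates the group $e^{t\mu(D)}\rho(\exp tD)\,e^{tB(W)}$, which commutes with $d_\mu$. By \eqref{eq:cartan}, the derivative of $e^{tL_W}\omega$ is exact, hence orthogonal to $\omega$. Therefore
\begin{equation}\label{eq:pairing}
e^{-t\mu(D)}\|\omega\|^2=\left\langle\rho(\exp tD)\,e^{tB(W)}\omega,\;\omega\right\rangle\qquad\text{for all }t\in\R\,.
\end{equation}
If $D\in\fu$, the right-hand side grows at most polynomially in $|t|$, and so $\re\mu(D)=0$.

If $D$ is semisimple, it is conjugate under $U$ to an element of $\ft$, and Lemma \ref{lemma:coefficients} applies. For every $A$, the right-hand side of \eqref{eq:pairing} is then, up to $O(e^{-At})$, an exponential polynomial whose exponents have real parts of the form $\alpha(D)$ with $\alpha\in\frac12\cW$. Taking $A>\re\mu(D)$, we see that $\re\mu(D)$ has this form too.

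Since $\fr_j$ contains the Jordan components of its elements, it is the union of the countably many subspaces $\fr_j\cap\ker(\re\mu-\alpha)$. Hence it equals one of them.

\smallskip
We fix this $\alpha$. The vector group $\fa_j$ acts unitarily on $\cH$. Write $\rho(x)=i\,m(x)$ for $x\in\fb_j$, where $m\in\fa_j^*$ is the joint spectral variable. The orbits of $\fa_j$ in $\tilde X/\exp\fb_{j-1}$ are tori with period lattices $\Ad(g)^{-1}\Lambda_j$, so the spectrum lies in $\cO_j$.

Let $\chi$ be a smooth function on $\fa_j^*$ all of whose derivatives have polynomial growth. Then $\chi(m)$ preserves $\cH^\infty$, and $[\rho(z),\chi(m)]=(z\chi)(m)$ for $z\in\tilde\g$, where $z$ acts as a linear vector field on $\fa_j^*$. In particular, $\rho(z)$ does not enlarge spectral supports. For a closed set $K\subseteq\cO_j$, the cochains with coefficients in $\cH^\infty$ and spectral support in $K$ thus form a subcomplex $\cA(K)$.

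\smallskip
\noindent{\bfseries Step 4.} {\itshape Let $x\in\fb_j$ be such that $y:=Jx$ centralizes $\fa_j$. Put $W:=x+iy$ and $h(m):=m(x)-\alpha(Jx)$. If $|h|\ge\varepsilon(1+|m|)^{-d}$ on $K$ for some $\varepsilon>0$, then $L_{W_n}$ is invertible on $\cA(K)$, and its inverse does not enlarge spectral supports.}

Recall that $W_n\in\tilde\fv$. By Lemma \ref{lemma:alternative}(b) and Step 3, $\re\mu(y_s)=\alpha(y_s)=\alpha(y)$. Since $\mu(y)=0$, we get $\re\mu(y_n)=-\alpha(Jx)$. So \eqref{eq:cartan} becomes
$$ L_{W_n}=i\,(h(m)+Y)\,,\qquad Y:=\rho(y_n)+i\,\mathrm{Im}\,\mu(y_n)-iB(W_n)\,. $$
As $y_n\in\fu$, the operator $Y$ commutes with the functions of $m$, and the group $e^{tY}$ grows polynomially on each Sobolev space. The inverse of $h(m)+Y$ is
$$ \int_0^\infty\left(\mathbf 1_{h>0}\,e^{-th}\,e^{-tY}-\mathbf 1_{h<0}\,e^{th}\,e^{tY}\right)dt\,. $$
To see that this preserves smoothness, note that near $K$ the characteristic functions agree with smooth functions whose derivatives have polynomial growth. Each differentiation of the integrand costs a fixed power of $(1+t)(1+|m|)$. On $K$ one has $e^{-t|h|}\le C_k(1+t)^{-k}(1+|m|)^{kd}$ for every $k$, and powers of $|m|$ are controlled by Sobolev norms. So the integral, applied to an element of $\cA(K)$, converges in every Sobolev norm.

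\smallskip
\noindent{\bfseries Step 5.} {\itshape If \eqref{eq:exceptional} fails for $\alpha$ and $j$, then $\cA(\cO_j)$ is acyclic.}

This will contradict Step 1, since $\omega\in\cA(\cO_j)$. We use Lemma \ref{lemma:alternative}(a). Suppose first that some $e_k$ is the class of an $x\in\fb_j$ with $Jx\in\n$. Then $h(m)=m(e_k)$, and \eqref{eq:norm} gives $|h|\ge\varepsilon|m|^{1-d}$ on $\cO_j$. By Step 4, the null-homotopic operator $L_{W_n}$ is invertible on $\cA(\cO_j)$, and we are done.

Otherwise $J\fb_j$ centralizes $\fa_j$. Take a basis $x_1,\dots,x_l$ of $\fb_j$. Let $h_k$, $L_k$ and $c_k$ be the function $h$, the operator $L_{W_n}$ and the contraction $c_{W_n}$ attached to $x_k$. Since $\cO_j$ is closed and does not contain $(\alpha\circ J)|_{\fb_j}$, there is $\varepsilon>0$ such that $\max_k|h_k|>2\varepsilon$ on $\cO_j$. Let $\chi_k$ be a smooth function of $h_k$, equal to $0$ where $|h_k|\le\varepsilon$ and to $1$ where $|h_k|\ge2\varepsilon$. By Step 4, the operator $H_k:=c_kL_k^{-1}\chi_k(m)$ is defined on $\cA(\cO_j)$, and
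$$ \Phi_k:=1-d_\mu H_k-H_kd_\mu=1-\chi_k(m)+c_kL_k^{-1}[d_\mu,\chi_k(m)]\,. $$
Thus $\Phi_k$ is homotopic to the identity, it does not enlarge spectral supports, and its image is supported where $|h_k|\le2\varepsilon$. Hence $\Phi_1\cdots\Phi_l=0$, and the identity is null-homotopic.
\end{proof}

\subsection{Algebraic and generic complex structures}

\begin{thm}\label{thm:algebraic}
Let $X$ be a completely-solvable solvmanifold. Every $J\in\cC_0(\g)$ which is algebraic modulo $\n$ belongs to $\cU$. Moreover, $\cU\cap\cC_0(\g)$ is open and dense in $\cC_0(\g)$.
\end{thm}

\begin{proof}
Suppose that such a $J$ does not belong to $\cU$, and take $\alpha$ and $j$ as in Theorem \ref{thm:location}. Condition \eqref{eq:exceptional} is invariant under conjugation by $\Ad G$. By Lemma \ref{lemma:cy}, it therefore holds for a complex structure $J_0$ commuting with $T$. Since $\alpha\circ J_0$ vanishes on $\g_\beta$ for $\beta\ne0$, the weight $0$ occurs in $\fa_j$. So $\fa_j$ is a trivial one-dimensional module.

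Choose $z\in\g_\Q\cap\fb_j$ not in $\fb_{j-1}$. By \eqref{eq:exceptional}, $\alpha(Jz)$ is a non-zero rational multiple of $\pi$. By hypothesis, it is also a linear combination with algebraic coefficients of a basis $\ell_1,\dots,\ell_k$ of $\cL$. The $\ell_1,\dots,\ell_k$ are real, so $i\pi,\ell_1,\dots,\ell_k$ are logarithms of algebraic numbers which are linearly independent over $\Q$. This contradicts Theorem \ref{thm:baker}.

An almost-complex structure commuting with $T$ is integrable on $\g$ if and only if it is integrable on $\fu$, since both conditions say that $\fv\oplus\ft_\C$ is a subalgebra of $\tilde\g_\C$. Commuting with $T$ is the same as commuting with $T_\Gamma$. Hence the complex structures commuting with $T$ form a real algebraic set defined over $\Q$. If a real algebraic set is defined over a real closed subfield of $\R$, then its points over that field are dense, by Tarski's transfer principle applied to rational boxes. So the algebraic structures are dense among those commuting with $T$, and they lie in $\cU$. We conclude by Lemma \ref{lemma:cy} and by the invariance of $\cU$ under $\Ad G$.
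\end{proof}

\begin{thm}\label{thm:dense}
Let $X$ be a completely-solvable solvmanifold. Then $\cU$ is open and dense in $\cC(\g)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $G=\R^k\ltimes N$, and $\R^k$ acts diagonalizably on $\n$;
\item[(b)] $\dim G/N=1$; in this case $\cU$ contains every $J\notin\cC_0(\g)$;
\item[(c)] $\pi$ is transcendental over $\Q(\cL)$.
\end{enumerate}
Schanuel's conjecture implies {\rm(c)} for every $X$.
\end{thm}

\begin{proof}
We begin with a remark: {\itshape if $J$ satisfies \eqref{eq:exceptional}, then $\alpha$ does not vanish on $\fr_j$.} If $\n\subseteq\fb_{j-1}$, this holds because $\ft\subseteq\fr_j$ and $\alpha\ne0$. Let $\fb_j\subseteq\n$. By \eqref{eq:norm}, $\alpha(Jx)\ne0$ for every $x$ representing some $e_k$. So $J\fb_j$ centralizes $\fa_j$, by Lemma \ref{lemma:alternative}(a). For such an $x$, part (b) of that lemma gives $(Jx)_s\in\fr_j$, and $\alpha((Jx)_s)=\alpha(Jx)\ne0$.

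\smallskip
(a) For each of the countably many pairs $(\alpha,j)$, condition \eqref{eq:exceptional} defines a closed subset of $\cC(\g)$. By Theorem \ref{thm:location} and Baire's theorem, it suffices to show that this subset has empty interior. Let $J$ belong to it. Put $f:=\alpha\circ J$ and $\theta:=\alpha-if\in\g_\C^*$, so that $\theta|_\fv=0$.

We look for $S\in\g_\C$ normalizing $\fv$ with $\theta(S)\neq0$. By hypothesis and by the conjugacy of Cartan subalgebras, $\ft$ consists of inner derivations. So there is a real linear projection $\mathrm{pr}\colon\tilde\g\to\g$ with $\ad\mathrm{pr}(z)=\ad z|_\g$. It satisfies $\alpha\circ\mathrm{pr}=\alpha$. By the remark, there are $D\in\tilde\g$ with $\alpha(D)\ne0$ and $W\in\tilde\fv$ congruent to $D$ modulo $(\fb_{j-1}\cap\n)_\C$; when $\n\subseteq\fb_{j-1}$, take $D\in\ft$ and $W=\Ad(a)D$. Then $S:=\mathrm{pr}(W)$ normalizes $\fv$, by Lemma \ref{lemma:graded}. Since $\theta$ vanishes on $\fb_{j-1}\cap\n$, we have $\re\theta(S)=\alpha(D)\ne0$.

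For small $t\in\C$, put
$$ \fv_t:=\{w+t\alpha(w)S\;:\;w\in\fv\}\,. $$
One has $[\fv_t,\fv_t]\subseteq\fv\cap\ker\alpha\subseteq\fv_t$, so $\fv_t$ defines $J_t\in\cC(\g)$. The form $\theta-c\alpha$ vanishes on $\fv_t$ for $c:=t\theta(S)/(1+t\alpha(S))$. We can choose $t$ so that $c$ is any small non-zero real number. Then $\alpha\circ J_t=(1-c)^{-1}f$, by \eqref{eq:type}. By \eqref{eq:norm}, $J_t$ does not satisfy \eqref{eq:exceptional}.

\smallskip
(b) The line $\fr$ contains the Jordan components of its elements. If it is spanned by a semisimple element, then it is conjugate to $\ft$ under $\tilde G=GT$, hence under $G$. As $\ad\fr$ commutes with $J$, Lemma \ref{lemma:cy} gives $J\in\cC_0(\g)$. So, if $J\notin\cC_0(\g)$, then $\fr\subseteq\fu$. Suppose that such a $J$ satisfies \eqref{eq:exceptional}. Then $\alpha$ vanishes on $\fr$, on $\fb_{j-1}\subseteq\n$ and on $J\fb_{j-1}$. By \eqref{eq:rj} it vanishes on $\fr_j$, against the remark. Thus $\cC(\g)\setminus\cC_0(\g)\subseteq\cU$, and Theorem \ref{thm:algebraic} gives the density.

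\smallskip
(c) Let $\mathbb K$ be the real closed field of the real numbers which are algebraic over $\Q(\cL)$. We have
$$ [x,y]=[x-\tau(x),\,y-\tau(y)]+\tau(x)y-\tau(y)x\,. $$
For $x\in\g_\Q$, the derivation $\tau(x)$ has algebraic eigenspaces and eigenvalues in $\cL$. So the structure constants of $\g$ in a rational basis lie in $\mathbb K$, and the $\mathbb K$-points of $\cC(\g)$ are dense. If one of them satisfied \eqref{eq:exceptional}, then $P_j(\alpha\circ J)$ would lie in $\mathbb K$, and \eqref{eq:norm} would give $\pi\in\mathbb K$. Hence they all belong to $\cU$.

Finally, Schanuel's conjecture implies that the numbers $i\pi,\ell_1,\dots,\ell_k$ in the proof of Theorem \ref{thm:algebraic} are algebraically independent, which gives (c).
\end{proof}

\section{Two examples}

\subsection{The completely-solvable Nakamura manifold}\label{subsec:nakamura}
We recall the example of \cite[\S5.1]{kasuya} and \cite{angella-kasuya}, which shows that $\cU$ need not contain $\cC_0(\g)$. Let $G=\R^2\ltimes\C^2$, where $(x,y)$ acts on $(z_1,z_2)$ by $\mathrm{diag}(e^x,e^{-x})$. Let $\epsilon>1$ be an eigenvalue of a matrix in $\mathrm{SL}(2;\Z)$. There is a lattice of the form $(\Z\log\epsilon\times\Z)\ltimes\Lambda$. For $b\in\R\setminus\{0\}$, let $J_b\in\cC_0(\g)$ be the complex structure with holomorphic coordinates $z:=x+iby$, $z_1$, $z_2$.

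If $b\in2\pi\Z$, then $e^{-z}\,dz\wedge dz_1$ is a closed $(2,0)$-form on $X$ which is not left-invariant. So $\iota$ is not surjective in bidegree $(2,0)$. On the other hand, $J_b$ is algebraic modulo $\n$ exactly when $b/\log\epsilon$ is algebraic.

\subsection{A nilradical which is not complex}
Let $\g$ have basis $A,X_1,X_2,Y_1,Y_2,Z$ and non-zero brackets
$$ [A,X_k]=X_k\,,\qquad[A,Y_k]=-Y_k\,,\qquad[X_k,Y_k]=Z\qquad(k=1,2)\,. $$
Two copies of a hyperbolic matrix in $\mathrm{SL}(2;\Z)$ with positive eigenvalues give a lattice $\Gamma$, which we may choose so that $\exp Z$ generates $\Gamma\cap\exp\R Z$. For $b\in\R\setminus\{0\}$, the formulas
$$ J_bX_1=X_2\,,\qquad J_bY_1=Y_2\,,\qquad J_bZ=bA $$
define $J_b\in\cC_0(\g)$. Here $b_1(X)=1$, so $X$ does not fibre over a complex torus, and the constructions of \cite{kasuya,cfk} do not apply.

We have $\fb_1=\R Z$. Every $\alpha\in\frac12\cW$ satisfies $\alpha(J_bZ)\in\frac b2\Z$, and this number vanishes only for $\alpha=0$. So \eqref{eq:exceptional} can hold only for $j=1$ and $b\in\pi\Q$. By Theorem \ref{thm:location}, left-invariant forms compute the Dolbeault, Bott-Chern and Aeppli cohomologies of $(X,J_b)$ for every $b\notin\pi\Q$.

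\end{document}
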